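\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\APV}{\textsf{APV}}
\newcommand{\ex}[1]{\llbracket #1\rrbracket}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Assortment Optimization with Visibility Constraints\\ Beyond the Multinomial Logit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online retailers and advertising platforms often promise that each product will be shown to a minimum number of customers. Barr\'e, El Housni, Ibn Brahim, Lodi and Segev solved the resulting assortment problem (\APV) under the Multinomial Logit model, where a nested sequence of assortments is optimal. They left open the Markov chain, Nested Logit and ranking-based models. We determine the approximability of \APV{} under all three.

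Under the Markov chain model, we prove that the expanded revenue function is supermodular and obtain an exact $O(n^3)$ time algorithm. We also prove a converse: under a mild nondegeneracy condition, nested assortments are optimal for all (possibly negative) prices and all visibility requirements \emph{only if} the choice model is a Markov chain. Under the Nested Logit model, we show that \APV{} is strongly NP-hard and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Our main algorithmic result is a deterministic PTAS for this model, with arbitrary nonnegative prices and any number of nests and customers. Finally, under ranking-based models, we give a $1/(1+\ln(p_{\max}/p_{\min}))$-approximation, which essentially matches the known hardness of the unconstrained problem.
\end{abstract}

\section{Introduction}

A platform that selects which products to display must account for substitution, since every additional product draws demand away from the others. It must often honor commitments to vendors as well. Sponsorship contracts, service-level agreements and fairness rules all take the form of a minimum number of displays for each product. These commitments link the decisions made for different customers: a product that is withheld from one customer may have to be shown to another.

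\citet{barre} formalized this setting as \emph{assortment optimization with visibility constraints} (\APV). Under the Multinomial Logit (MNL) model, they found a very simple solution. Each product that requires $\ell$ displays is assigned to the first $\ell$ customers, and each customer's assortment is then completed optimally. The resulting assortments are nested. The reason this works is that the \emph{expanded revenue}, the best revenue of an assortment containing a prescribed set, is supermodular.

The MNL model, however, forces the demand for a missing product to spread over the other options in proportion to their market shares. In reality, a sponsored product mostly takes sales from its close substitutes, and this determines the cost of displaying it. \citet{barre} close their paper by asking about the Nested Logit, Markov chain and ranking-based models, and about how far the supermodularity of the expanded revenue extends. This paper answers both questions.

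\subsection{Main Contributions and Technical Ideas}

\begin{enumerate}
\item {\bf The Markov chain model and the reach of nested solutions} (Section~\ref{sec:mc}).
\begin{enumerate}
\item {\bf Exact algorithm.} The expanded revenue is the value of a stopping problem in which stopping is mandatory on the prescribed set. We show that value iteration preserves supermodularity in this set. As a result, \APV{} has a nested optimal solution, computable in $O(n^3)$ operations (Theorem~\ref{thm:mc}).
\item {\bf Characterization.} Among nondegenerate choice models, the Markov chain models are exactly those whose expanded revenue is supermodular for all real prices. They are also exactly those for which nested solutions are always optimal (Theorem~\ref{thm:char}). No random utility assumption is needed.
\end{enumerate}

\item {\bf The Nested Logit model} (Section~\ref{sec:nl}).
\begin{enumerate}
\item {\bf Hardness.} Although the unconstrained problem is polynomially solvable, \APV{} is strongly NP-hard with two nests and no cardinality constraint (Theorem~\ref{thm:hard}).
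\item {\bf Polynomial time approximation scheme (PTAS).} We give a deterministic PTAS that meets every visibility requirement exactly (Theorem~\ref{thm:ptas}). The difficulty is that revenues and preference weights may span many scales, both across customers and inside each of many nests. We prove two exchange inequalities for optimal solutions. They allow us to bring customers with similar revenues to a common scale, and to raise all their visibility requirements at a bounded cost. Consequently, a near-optimal solution consists of independent \emph{blocks} of customers, each of bounded complexity. These blocks play the role that single customers play in a nested solution.
\end{enumerate}

\item {\bf Ranking-based models} (Section~\ref{sec:rank}). For every distribution over rankings, a nested solution attains the guarantee known for price-ordered assortments in the unconstrained problem, which is essentially best possible (Theorem~\ref{thm:rank}). We also show that \APV{} can be highly inapproximable when the expanded revenue is easy to compute (Theorem~\ref{thm:nobox}). Thus, our Nested Logit result cannot follow from a general reduction to the single-customer problem.
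\end{enumerate}

\subsection{Related Literature}

Work on visibility has centered on the MNL model. Besides \citet{barre}, \citet{lu} study minimum exposure with randomized assortments, and \citet{covering} study covering constraints on product categories, for which randomizing over nested assortments is optimal. Other fairness requirements are considered by \citet{chen} and \citet{deng}. To our knowledge, none of the three models treated here had been resolved for \APV. We take from \citet{barre} the notions of expanded revenue and expanded set, and the use of supermodularity to obtain nested solutions.

\citet{blanchet} introduced the Markov chain model, recovered its parameters from assortments that miss at most one product, and solved the unconstrained problem through optimal stopping. We use both of these ideas. \citet{feldman} and \citet{ma} develop further structural properties of this model, while \citet{desir} and \citet{udwani} approximate its cardinality-constrained version. The last two papers exploit forms of submodularity in the products that \emph{may} be offered. Our supermodularity concerns the products that \emph{must} be offered.

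For the Nested Logit model with dissimilarity parameters at most one, \citet{davis} solve the single-customer problem in polynomial time. They show that it becomes NP-hard when nests have their own no-purchase weights, and they give approximation algorithms for that case. Our reduction exploits the same dilution effect as theirs. Our scheme uses the shifting technique of \citet{maass}, and its last step uses standard tools from vector scheduling \citep{chekuri} and scheduling with bag constraints \citep{das}. Its new part is the structure theorem that makes these tools applicable. For ranking-based models, guarantees for price-ordered assortments are due to \citet{aouad} and \citet{berbeglia}, and the matching hardness is due to \citet{aouad}.

\section{Model Formulation}\label{sec:model}

{\bf Choice models.} Let $\Nc=\{1,\dots,n\}$ be the set of products, let $p_i$ be the price of product $i$, and let $0$ denote the no-purchase option. A customer offered $S\subseteq\Nc$ chooses $i\in S\cup\{0\}$ with probability $\phi(i,S)$, and $\phi(i,S)=0$ for $i\in\Nc\setminus S$. Writing $\phi(S)=(\phi(i,S))_{i\in\Nc}$, her expected revenue is $R(S)=p\cdot\phi(S)$. In Section~\ref{sec:mc}, prices are arbitrary real numbers. They can be read as margins, which may be negative for a product displayed under contract. In Sections~\ref{sec:nl} and~\ref{sec:rank}, prices are nonnegative.

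\medskip\noindent
{\bf Visibility constraints.} There are $T$ customers, who follow the same choice model, and integer requirements $0\le\ell_i\le T$. We wish to solve
\begin{equation}\tag{\APV}
\opt=\max\Big\{\sum_{t=1}^T R(S_t)\;:\;S_1,\dots,S_T\subseteq\Nc,\quad \sum_{t=1}^T\ind(i\in S_t)\ge\ell_i\ \ \forall i\in\Nc\Big\}.
\end{equation}
We call $(S_1,\dots,S_T)$ a \emph{schedule}, and say that it is \emph{nested} if $S_1\supseteq\dots\supseteq S_T$. Since a schedule lists $T$ assortments, polynomial time means polynomial in $T$ and the input size.

\medskip\noindent
{\bf Expanded revenue.} For $A\subseteq\Nc$ and $t\in[T]$, let
\[
f(A)=\max_{S\supseteq A}R(S),\qquad A_t=\{i\in\Nc:\ell_i\ge t\}.
\]
The expanded revenue $f$ is nonincreasing and satisfies $f\ge R$. A set function $g$ is \emph{supermodular} if $g(A)+g(B)\le g(A\cup B)+g(A\cap B)$ for all $A,B$. The next lemma is the uncrossing argument used by \citet{barre}.

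\begin{lemma}\label{lem:uncross}
If $g$ is nonincreasing and supermodular and $g\ge R$, then $\opt\le\sum_{t=1}^T g(A_t)$.
\end{lemma}
\begin{proof}
Starting from an optimal schedule, repeatedly replace two incomparable sets by their union and intersection. This preserves the number of displays of each product and does not decrease $\sum_t g(S_t)$. It strictly increases $\sum_t|S_t|^2$, so it ends with a chain $B_1\supseteq\dots\supseteq B_T$. Feasibility gives $B_t\supseteq A_t$. Hence $\opt\le\sum_t g(B_t)\le\sum_t g(A_t)$.
\end{proof}

\section{Polynomial Time Algorithm under the Markov Chain Model}\label{sec:mc}

In the Markov chain model, a customer starts at product $i$ with probability $\lambda_i$. If her current product $i$ is offered, she buys it. Otherwise she moves to product $j$ with probability $\rho_{ij}$, or leaves with probability $\rho_{i0}=1-\sum_{j\in\Nc}\rho_{ij}$. As usual, the matrix $\rho=(\rho_{ij})_{i,j\in\Nc}$ satisfies $\rho^k\to0$. The MNL model with weights $v$ is the case $\lambda_j=\rho_{ij}=v_j/(1+\sum_k v_k)$.

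We will repeatedly use the following fact about $x\in\R^n$ and $S\subseteq\Nc$:
\begin{equation}\label{eq:maxp}
\text{if $x\ge0$ on $S$ and $x\ge\rho x$ outside $S$, then $x\ge0$.}
\end{equation}
Indeed, with $C=\Nc\setminus S$, we have $x_C\ge\rho_{CC}\,x_C\ge\rho_{CC}^k\,x_C\to0$. Let $r^S_i$ be the expected revenue from a customer who starts at $i$ and is offered $S$. By \eqref{eq:maxp}, $r^S$ is the unique vector with $r^S=p$ on $S$ and $r^S=\rho r^S$ outside $S$. Moreover, $R(S)=\lambda\cdot r^S$.

\subsection{Properties of the Expanded Revenue Function}

For $A\subseteq\Nc$, define $g^0(A)=p$ and
\begin{equation}\label{eq:vi}
g^{k+1}_j(A)=p_j+\ind(j\notin A)\cdot\big((\rho\, g^k(A))_j-p_j\big)^+ .
\end{equation}
The update is monotone and $g^1\ge g^0$, so the sequence is nondecreasing. Its entries are at most $\max\{0,p_1,\dots,p_n\}$. It therefore converges to a fixed point $g(A)\ge p$ of \eqref{eq:vi}. We define the \emph{expanded set} $\ex{A}=\{j:g_j(A)=p_j\}$, which contains $A$.

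\begin{lemma}\label{lem:stop}
We have $r^S\le g(A)$ for every $S\supseteq A$, with equality for $S=\ex A$. In particular, $f(A)=R(\ex A)=\lambda\cdot g(A)$.
\end{lemma}
\begin{proof}
We have $g(A)\ge p$ everywhere and $g(A)\ge\rho g(A)$ outside $A$, so \eqref{eq:maxp} applies to $g(A)-r^S$. Furthermore, $g(A)=p$ on $\ex A$ and $g(A)=\rho g(A)$ outside $\ex A$. This is the system that defines $r^{\ex A}$.
\end{proof}

\begin{lemma}[Monotonicity and supermodularity]\label{lem:super}
Each function $A\mapsto g_j(A)$ is nonincreasing and supermodular. Consequently, $f$ is supermodular, and $A\subseteq B$ implies $\ex A\subseteq\ex B$.
\end{lemma}
\begin{proof}
For a set function $u$, let $\partial_iu(A)=u(A)-u(A\cup\{i\})$. Then $u$ is nonincreasing and supermodular if and only if every $\partial_iu$ is nonnegative and nonincreasing. Let $\mathcal F$ be the class of such functions. It contains all constants and is closed under nonnegative combinations and limits. It has two further closure properties.
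\begin{itemize}
\item If $u\in\mathcal F$, then $u^+\in\mathcal F$, because $\partial_i(u^+)=\min\{u^+,\partial_iu\}$.
\item If $u\in\mathcal F$ and $u\ge0$, then $w(A)=\ind(j\notin A)\,u(A)$ is in $\mathcal F$. Indeed, $\partial_jw=w$, and $\partial_iw(A)=\ind(j\notin A)\,\partial_iu(A)$ for $i\ne j$.
\end{itemize}
By induction on \eqref{eq:vi}, every $g^k_j$ is in $\mathcal F$. Hence so are $g_j$ and $f=\lambda\cdot g$. Finally, if $j\in\ex A$ and $A\subseteq B$, then $p_j\le g_j(B)\le g_j(A)=p_j$.
\end{proof}

\subsection{Computing Optimal Assortments}

\begin{theorem}\label{thm:mc}
Under the Markov chain model, for any $p\in\R^n$, the nested schedule $S_t=\ex{A_t}$ is optimal for \APV. Its distinct assortments and their multiplicities can be computed in $O(n^3)$ arithmetic operations.
\end{theorem}
\begin{proof}
The schedule is feasible, nested, and earns $\sum_tf(A_t)$. It is optimal by Lemmas~\ref{lem:uncross} and~\ref{lem:super}.

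To compute it, start with $S=\Nc$ and go through the at most $n+1$ distinct sets $A_t$ in order of increasing $t$. For the current set $A$, as long as some $i\in S\setminus A$ has $(\rho r^S)_i>p_i$, remove $i$ from $S$.

The invariant $S\supseteq\ex A$ is maintained. A removed product satisfies $g_i(A)\ge(\rho g(A))_i\ge(\rho r^S)_i>p_i$, and $\ex A$ shrinks when we pass to the next set. When no product can be removed, $r^S=g(A)$ on $\ex A$. Outside $\ex A$, we have $r^S\ge\rho r^S$ and $g(A)=\rho g(A)$. By \eqref{eq:maxp}, $r^S\ge g(A)$, so $g(A)=p$ on $S$, and $S=\ex A$.

There are at most $n$ removals. Each changes one row of the nonsingular system that defines $r^S$, so its inverse, $r^S$ and $\rho r^S$ can be updated in $O(n^2)$ operations.
\end{proof}

The next corollary extends this result to vendors who pay for each display, and shows how to share the price of visibility.

\begin{corollary}\label{cor:pay}
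Under the Markov chain model, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $R(S)$ is replaced by $R(S)+q(S)$, where $q(S)=\sum_{i\in S}q_i$ and $q\ge0$, the expanded revenue remains supermodular and \APV{} remains solvable in polynomial time.
\item The revenue lost to visibility constraints can be split into nonnegative fees so that no set of products pays more than the loss that its requirements alone would cause.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Since $q\ge0$, the new expanded revenue at $A$ equals $\max_{B\supseteq A}\{f(B)+q(B)\}$. A maximizer $B$ can be found by submodular function minimization \citep{gls}, and $\ex B$ attains this revenue. If $B,B'$ are maximizers for $A,A'$, then $B\cup B'$ and $B\cap B'$ are candidates for $A\cup A'$ and $A\cap A'$. This gives supermodularity, and Lemma~\ref{lem:uncross} applies.

(ii) By Theorem~\ref{thm:mc}, the requirements of $J\subseteq\Nc$ alone cause the loss $\sum_t(f(\emptyset)-f(A_t\cap J))$. This is nondecreasing and submodular in $J$, so its Shapley value has the stated properties \citep{shapley}.
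\end{proof}

With nonnegative prices, part (i) covers mixtures of the Markov chain and independent demand models. \citet{cao} solved the MNL version of this mixture without visibility constraints.

\subsection{Nested Solutions Characterize the Markov Chain Model}

Call a choice model \emph{nondegenerate} if, for every product $i$,
\[
\phi(j,\Nc\setminus\{i\})\ge\phi(j,\Nc)\ \ \text{for all } j\in\Nc\setminus\{i\},\qquad \phi(0,\Nc\setminus\{i\})>\phi(0,\Nc).
\]
That is, withdrawing one product from the full assortment hurts no other product and loses some sales. Nothing is assumed about smaller assortments.

\begin{theorem}\label{thm:char}
For a nondegenerate choice model $\phi$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\phi$ is a Markov chain choice model.
\item For all $p\in\R^n$, all $T$ and all requirements, \APV{} has a nested optimal schedule.
\item For all $p\in\R^n$, the expanded revenue is supermodular.
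\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:mc} shows that (a) implies (b).

\emph{(b) implies (c).} Given $A$ and $B$, take $T=2$ and $\ell_i=\ind(i\in A)+\ind(i\in B)$. The optimum is at least $f(A)+f(B)$, whereas a feasible nested schedule earns at most $f(A\cup B)+f(A\cap B)$.

\emph{(c) implies (a).} Following \citet{blanchet}, set $\lambda_i=\phi(i,\Nc)$, $\rho_{ii}=0$, and
\[
\rho_{ij}=\frac{\phi(j,\Nc\setminus\{i\})-\phi(j,\Nc)}{\lambda_i}\qquad\text{for } j\in(\Nc\cup\{0\})\setminus\{i\}.
\]
The numerators sum to $\lambda_i$. By nondegeneracy, $\lambda_i>0$ and these are transition probabilities with $\rho_{i0}>0$. Let $\psi$ be the resulting choice model. It agrees with $\phi$ on assortments that miss at most one product.

Suppose that $\phi\ne\psi$, and let $S$ be a maximal set with $\phi(S)\ne\psi(S)$. Then $|\Nc\setminus S|\ge2$. We construct prices that violate (c) out of two vectors.

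The first vector, $q$, equals $\psi(S)-\phi(S)$ on $S$ and satisfies $q=\rho q$ outside $S$. Under $\psi$ with prices $q$, we have $r^B=q$ for every $B\supseteq S$. Hence
\begin{equation}\label{eq:q}
q\cdot\psi(B)=\lambda\cdot q\quad\text{for all }B\supseteq S,\qquad q\cdot\phi(S)=\lambda\cdot q-\|\psi(S)-\phi(S)\|^2 .
\end{equation}

The second vector, $w$, vanishes on $S$. For $k\notin S$, we set $w_k=1/h_k$, where $h_k=\psi(k,S\cup\{k\})\ge\lambda_k>0$. Thus $w\cdot\psi(S\cup\{k\})=1$. Now let $B\supseteq S$ with $|B\setminus S|\ge2$. The sum $h_B=\sum_{k\in B\setminus S}\psi(k,B)$ is the probability that the walk reaches $B\setminus S$ before $S\cup\{0\}$. For distinct $j,k\in B\setminus S$, a walk that starts at $j$ and leaves at once is counted in $h_B$ but not in $h_k$. Therefore $h_B\ge h_k+\lambda_j\rho_{j0}>h_k$, and
\begin{equation}\label{eq:w}
w\cdot\psi(B)>\sum_{k\in B\setminus S}\frac{\psi(k,B)}{h_B}=1 .
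\end{equation}

Set $p=\mu q-w$ and $\theta=\mu\,\lambda\cdot q-1$, and consider revenues under $\phi$. Since $\phi=\psi$ on all strict supersets of $S$, equations \eqref{eq:q} and \eqref{eq:w} show that such a superset $B$ has $R(B)=\theta$ if $|B\setminus S|=1$, and $R(B)<\theta$ otherwise. For large $\mu$, \eqref{eq:q} also gives $R(S)<\theta$. Thus, for distinct $i,j\notin S$,
\[
f(S)=f(S\cup\{i\})=f(S\cup\{j\})=\theta>f(S\cup\{i,j\}),
\]
which contradicts (c).
\end{proof}

Negative prices cannot be excluded from this theorem. For example, take $n=3$ and $\phi(i,S)=\frac1{2(1+|S|)}+\frac18$ for $i\in S$. Its expanded revenue is supermodular for all $p\ge0$ by Corollary~\ref{cor:pay}(i). However, $\psi(1,\{1\})=\frac7{20}\ne\frac38=\phi(1,\{1\})$, so the proof above shows that it is not a Markov chain model.

\section{\APV{} under the Nested Logit Model}\label{sec:nl}

The products are now partitioned into nests $\Nc_1,\dots,\Nc_M$. Nest $m$ has a dissimilarity parameter $\gamma_m\in(0,1]$, and product $i$ has a weight $v_i>0$ and a price $p_i\ge0$. We call a set $P\subseteq\Nc_m$ a \emph{piece}, and define
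\[
V(P)=\sum_{i\in P}v_i,\qquad W(P)=\sum_{i\in P}p_iv_i,\qquad d(P)=V(P)^{\gamma_m},\qquad a(P)=W(P)\,V(P)^{\gamma_m-1},
\]
with $a(\emptyset)=0$. The words \emph{heavy} and \emph{light} refer to $V$. Writing $S^m=S\cap\Nc_m$, the expected revenue is
\[
R(S)=\frac{U(S)}{D(S)},\qquad\text{where}\quad U(S)=\sum_ma(S^m),\quad D(S)=1+\sum_md(S^m).
\]
A no-purchase option inside a nest is a product with $p_i=0$ and $\ell_i=T$, so our results cover that variant as well.

\paragraph{Hardness results.} A product of intermediate price can help by diluting a cheap mandatory product in its nest, and can hurt by drawing customers to that nest. It may therefore be best to spread such products evenly over the customers. This leads to the next theorem, proved in Appendix~\ref{apx:hard}.

\begin{theorem}\label{thm:hard}
Under the Nested Logit model, \APV{} is strongly NP-hard and has no FPTAS unless $\mathrm P=\mathrm{NP}$. This holds with two nests, $\gamma_1=\gamma_2=1/2$, and prices in $\{0,1,5\}$.
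\end{theorem}

\paragraph{Approximation scheme.} The rest of this section proves the matching positive result.

\begin{theorem}\label{thm:ptas}
For every fixed $\eps>0$, there is a deterministic polynomial time algorithm that, given any Nested Logit instance of \APV, computes a feasible schedule with revenue at least $(1-\eps)\opt$.
\end{theorem}

Sections~\ref{sec:s1}--\ref{sec:s3} transform an optimal schedule into a structured one, and Section~\ref{sec:s4} optimizes over structured schedules. We assume that $1/\eps\ge100$ is an integer and prove the ratio $1-33\eps$. We treat the powers $x^{\gamma_m}$ as exact; evaluating them within a factor $1+\eps$ only changes the constant $33$.

\subsection{Step 1: Two Exchange Inequalities}\label{sec:s1}

We begin with three properties of unions.

\begin{claim}\label{cl:union}
Let $P$ and $Q$ be pieces of the same nest, and let $x,r\ge0$.
\begin{enumerate}[label=(U\arabic*)]
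\item $d(P)\le d(P\cup Q)\le d(P)+d(Q)$.
\item If $V(Q)\le xV(P)$, then $a(P\cup Q)\ge a(P)/(1+x)$ and $d(P\cup Q)\le(1+x)d(P)$.
\item If $a(P)\ge r\,d(P)$, then $a(P\cup Q)\ge r\,(d(P)-d(Q))$.
\end{enumerate}
\end{claim}
\begin{proof}
The case $P=\emptyset$ is immediate. Otherwise, let $s=V(P)+V(Q)$. Then $d(P\cup Q)\le s^\gamma$ and $a(P\cup Q)\ge W(P)s^{\gamma-1}$, which give (U1) and (U2). For (U3), note that $W(P)\ge rV(P)$ and $V(P)s^{\gamma-1}=s^\gamma-V(Q)s^{\gamma-1}\ge d(P)-d(Q)$.
\end{proof}

Also, if a revenue $z=U/D$ changes to $z'=(U+\Delta)/(D-y)$, then
\begin{equation}\label{eq:change}
z'-z=\frac{\Delta+zy}{D-y}=\frac{\Delta+z'y}{D}.
\end{equation}

Fix an optimal schedule $(S_t)$, and write $z_t=R(S_t)$, $D_t=D(S_t)$, $a_{tm}=a(S_t^m)$ and $d_{tm}=d(S_t^m)$. A \emph{class at level $z>0$} is a nonempty set $C$ of customers with $(1-\eps)z\le z_t\le z$ for all $t\in C$. For such a class, let $D^-$ and $D^+$ be the smallest and largest $D_t$ over $t\in C$. Let $H$ be the assortment that takes, in each nest, a heaviest piece offered to a customer of $C$. Finally, let
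\[
e_m=\max_{t\in C}\,(a_{tm}-2z\,d_{tm})^+ .
\]
Both $e_m$ and $H^m$ may come from a different customer in each nest. Nevertheless, the following bounds depend on neither the number of nests nor the size of the class.

\begin{lemma}\label{lem:exchange}
\textup{(i)} $\sum_me_m\le3zD^-$.\qquad \textup{(ii)} $U(H)\ge(1-\eps)zD(H)-2zD^+$.
\end{lemma}
\begin{proof}
Feasibility is preserved when we enlarge an assortment, and when two customers swap their pieces in a nest. Let $s\in C$ satisfy $D_s=D^-$.

(i) For each nest with $e_m>0$, let $t(m)$ attain the maximum defining $e_m$. Suppose first that $S_{t(m)}^m$ is at least as heavy as $S_s^m$. Adding it to $S_s$ cannot increase $z_s$. By \eqref{eq:change}, (U1) and (U2), this gives
\[
\tfrac12a_{t(m),m}-a_{sm}-z\,d_{t(m),m}\le0,
\]
that is, $e_m\le2a_{sm}$. The same bound clearly holds if $a_{t(m),m}\le a_{sm}$. Let $F$ be the set of remaining nests with $e_m>0$. For $m\in F$,
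\[
\Delta_m:=a_{t(m),m}-a_{sm}>0,\qquad y_m:=d_{sm}-d_{t(m),m}>0,\qquad e_m\le a_{sm}+\Delta_m .
\]

Suppose that $\sum_{m\in F}\Delta_m>zD_s$, and swap the pieces of $s$ and $t(m)$ in all nests $m\in F$ simultaneously. The new revenue $z'$ of $s$ exceeds $z$. By the second form of \eqref{eq:change}, she gains $\sum_{m\in F}(\Delta_m+z'y_m)/D_s$. Every other customer involved ends with a denominator of at least $D_s$. By the first form of \eqref{eq:change}, they lose at most $\sum_{m\in F}(\Delta_m+zy_m)/D_s$ in total. This contradicts optimality. Hence $\sum_me_m\le2U(S_s)+zD_s\le3zD^-$.

(ii) Now let $t(m)\in C$ be a customer who is offered the piece $H^m$, and let
\[
\sigma_m=a_{sm}-a_{t(m),m}+z_{t(m)}\,(d_{t(m),m}-d_{sm}).
\]
Swap the pieces of $s$ and $t(m)$ in all nests with $\sigma_m>0$. Customer $s$ loses at most $z$. The denominators of the others do not increase, so by \eqref{eq:change} they gain at least $\sum_m\sigma_m^+/D^+$ in total. By optimality,
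\[
zD^+\ge\sum_m\sigma_m\ge-U(H)+(1-\eps)z\,(D(H)-D_s),
\]
and (ii) follows from $D_s\le D^+$.
\end{proof}

\subsection{Step 2: Simplifying a Class}\label{sec:s2}

We measure the complexity of a family of assortments by the number of distinct bounds needed to certify its revenue.

\begin{definition}[Labeling]
A \emph{labeling} of a family of assortments has two parts.
\begin{itemize}
\item The piece $P$ of each customer in each nest $m$ gets a label $(\hat V,\hat W)$ with $\hat V\ge V(P)$ and $0\le\hat W\le W(P)$. We write $\hat d=\hat V^{\gamma_m}$ and $\hat a=\hat W\hat V^{\gamma_m-1}$, with $\hat a=0$ if $\hat V=0$.
\item Each customer gets a label $(\hat D,\hat U)$ with $\hat D\ge1+\sum\hat d$ and $0\le\hat U\le\sum\hat a$, where the sums range over her pieces.
\end{itemize}
Its \emph{value} is the sum of $\hat U/\hat D$ over the customers. It is a \emph{$K$-labeling} if it uses at most $K$ distinct labels in each nest and at most $K$ distinct customer labels.
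\end{definition}

The next lemma shows that a class has low complexity after small modifications. It also shows that we can remove $c$ absences of \emph{every} product at a cost that does not depend on the size of the class.

\begin{lemma}\label{lem:class}
Let $C$ be a class at level $z$, let product $i$ be absent from $x_i$ of its assortments, and let $c\ge0$ be an integer. There is a family of at most $|C|$ assortments, with each product $i$ absent from at most $(x_i-c)^+$ of them, that has an $O(\eps^{-8})$-labeling of value at least
\[
(1-21\eps)\,z\,|C|-54\,cz/\eps^2 .
\]
\end{lemma}

\begin{proof}
If $|C|\le4c$, the empty family suffices, so assume $|C|>4c$. Let $h_m=d(H^m)$, $D_H=D(H)$ and $\beta_m=e_m+2zh_m$. By Lemma~\ref{lem:exchange}(i),
\begin{equation}\label{eq:beta}
\sum_m\beta_m\le5zD_H .
\end{equation}
We work with the truncated quantities $\bar a(P)=\min\{a(P),\beta_m\}$ for $P\subseteq\Nc_m$, $\bar U(S)=\sum_m\bar a(S^m)$ and $\bar R=\bar U/D$. Property (U2) also holds for $\bar a$. Since $a_{tm}\le\beta_m$, we have $\bar R(S_t)=z_t$ for $t\in C$. We proceed in three stages, which only enlarge assortments or discard customers.

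\paragraph{Stage 1: A common scale.} We enlarge the assortments so that each resulting assortment $S$ satisfies
\begin{equation}\label{eq:stage1}
V(S^m)\le2V(H^m)\ \ \forall m,\qquad D(S)\ge\eps^2D_H,\qquad \bar R(S)\ge(1-9\eps)z .
\end{equation}
If $D^+\le\eps D_H$, let $G=H$. Otherwise, let $G$ be the assortment of a customer $t\in C$ with $D_t=D^+$. In both cases, using Lemma~\ref{lem:exchange}(ii) in the first,
\[
D(G)\ge\eps D_H\qquad\text{and}\qquad U(G)\ge(1-3\eps)zD(G).
\]
Customers with $D_t>\eps D(G)$ already satisfy \eqref{eq:stage1}. For any other customer $t$, replace $S_t$ by $S_t\cup G$. The first two conditions are then clear.

For the third, apply (U3) with $P=G^m$ and $r=\min\{a(P)/d(P),2z\}$, taking $r=0$ if $P$ is empty. As $P$ is a piece offered in $C$, we have $a(P)-e_m\le r\,d(P)\le\beta_m$. Hence
\[
\bar a(G^m\cup S_t^m)\ge a(G^m)-e_m-2z\,d_{tm}.
\]
Summing over the nests and using Lemma~\ref{lem:exchange}(i), we get $\bar U(S_t\cup G)\ge U(G)-5zD_t\ge(1-8\eps)zD(G)$. Since $D(S_t\cup G)\le(1+\eps)D(G)$, the third condition follows.

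\paragraph{Stage 2: Removing $c$ absences of every product.} Skip this stage if $c=0$. Otherwise, discard an arbitrary set $B$ of $2c$ customers, and treat each nest $m$ as follows. Let $B_m$ consist of the $2c$ remaining customers with the lightest pieces in this nest, and let $w$ be the largest weight of these pieces. Let $X$ be the set of products of the nest that are shown to more than $c$ customers of $B$. Let $Y$ be the set of products of $X$ that are shown to more than $c$ customers of $B_m$. Summing the weights of the pieces in $B$, and in $B_m$, gives
\[
V(X)\le4V(H^m)\qquad\text{and}\qquad V(Y)\le2w .
\]
Add $X$ to the piece of every customer in $B_m$. Then give each product of $Y$ to $c$ customers of $C\setminus(B\cup B_m)$ who lack it, or to all such customers if there are fewer than $c$.

A product of $\Nc_m\setminus X$ had at least $c$ absences in $B$. A product of $X\setminus Y$ had at least $c$ absences in $B_m$. A product of $Y$ loses at least $c$ absences or all of them. Thus at most $(x_i-c)^+$ absences of product $i$ remain. Also, every piece now weighs at most $6V(H^m)$.

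To bound the loss, charge each enlarged piece the decrease of $\bar a$, if any, plus $z$ times the increase of $d$. By (U1), a piece in $B_m$ is charged at most $\beta_m+4zh_m\le3\beta_m$. By (U2), any other piece whose weight grows by a factor $1+\xi$ is charged at most $\xi\beta_m+2\xi zh_m\le2\xi\beta_m$. These other pieces weigh at least $w$ each and receive a total weight of at most $cV(Y)\le2cw$, so their values of $\xi$ sum to at most $2c$. (If $w=0$, they receive nothing.) The charges in nest $m$ therefore total at most $10c\beta_m$. By \eqref{eq:beta}, all charges total at most $50czD_H$.

By \eqref{eq:stage1}, a customer whose pieces are charged $\Lambda$ in total now has $\bar U-(1-9\eps)zD\ge-\Lambda$ and $D\ge\eps^2D_H$. Hence the remaining assortments $S'_t$ satisfy
\begin{equation}\label{eq:stage2}
\sum_t\bar R(S'_t)\ge(|C|-2c)(1-9\eps)z-\frac{50cz}{\eps^2}\ge(1-9\eps)z|C|-\frac{54cz}{\eps^2}.
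\end{equation}

\paragraph{Stage 3: Few labels.} Let $\delta=\eps^3$. In a nest with $h_m=0$, all pieces are empty, and we label them $(0,0)$. In any other nest, group the pieces into cells according to the pair
\[
\big(\lfloor\bar a/(\delta\beta_m)\rfloor,\ \lfloor d/(\delta h_m)\rfloor\big).
\]
Since $\bar a\le\beta_m$ and $d\le6h_m$, there are $O(\delta^{-2})$ cells.

Consider a cell, let $P$ be its heaviest piece, and let $\alpha=\delta\beta_m\lfloor\bar a(P)/(\delta\beta_m)\rfloor$. If $P$ is empty, use the label $(0,0)$. Otherwise, replace each piece $Q$ of the cell that has $V(Q)<\eps V(P)$ by $Q\cup P$. By (U2), every piece of the cell now has $a\ge\alpha/(1+\eps)$, and its weight lies in $[\eps V(P),(1+\eps)V(P)]$. Let its $\hat V$ be this weight rounded up to a power of $1+\eps$, and let $\hat W=\alpha\hat V^{1-\gamma_m}/(1+\eps)^2$. This label is valid because $W=aV^{1-\gamma_m}$. Each cell uses $O(\eps^{-2})$ labels. In terms of the piece $Q$ before the replacement,
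\[
\frac{\bar a(Q)-\delta\beta_m}{(1+\eps)^2}\le\hat a\le\beta_m,\qquad d(Q)\le\hat d\le(1+\eps)^2\,(d(Q)+\delta h_m).
\]

For each customer, let $\hat U$ be $\sum\hat a$ rounded down to a multiple of $\delta zD_H$, and let $\hat D$ be $1+\sum\hat d$ rounded up to a multiple of $\delta D_H$. The first sum is at most $5zD_H$ and the second is $O(D_H)$, so there are $O(\delta^{-2})$ customer labels. Using \eqref{eq:beta} and $\delta D_H\le\eps D(S'_t)$, we obtain
\[
\hat U\ge\frac{\bar U(S'_t)}{(1+\eps)^2}-6\eps zD(S'_t),\qquad D(S'_t)\le\hat D\le(1+\eps)^4D(S'_t).
\]
Thus $\hat U/\hat D\ge(1-6\eps)\bar R(S'_t)-6\eps z$. Summing over the customers and applying \eqref{eq:stage2} completes the proof.
\end{proof}

\subsection{Step 3: Decomposition into Independent Blocks}\label{sec:s3}

Let $b_i=T-\ell_i$ be the number of absences allowed for product $i$. A \emph{$(c,k)$-block} is a family of $k$ assortments such that each product $i$ is absent from at most $(b_i-c)^+$ of them. A \emph{block schedule} consists of a $(0,k_1)$-block, a $(k_1,k_2)$-block, a $(k_1+k_2,k_3)$-block, and so on, with $\sum_jk_j\le T$. Any remaining customers are offered $\Nc$. Every block schedule is feasible, since the number of absences of product $i$ is at most
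\[
\sum_j\min\{k_j,\,(b_i-k_1-\dots-k_{j-1})^+\}\le b_i .
\]
Once the sizes $k_j$ are chosen, the blocks can be optimized independently.

\begin{theorem}[Structure]\label{thm:structure}
There is a constant $K=K(\eps)$ such that every instance has a block schedule whose blocks admit $K$-labelings of total value at least $(1-23\eps)\opt$.
\end{theorem}
\begin{proof}
Assume $\opt>0$, and discard the customers with $z_t=0$. For $u\ge0$, let $\zeta_u=(1-\eps)^u\max_tz_t$ and $C_u=\{t:\zeta_{u+1}<z_t\le\zeta_u\}$. When nonempty, $C_u$ is a class at level $\zeta_u$.

Let $L$ be the least integer with $(1-\eps)^L\le\eps^4/108$, and group the indices $u$ into consecutive \emph{bands} of length $L$. For some residue modulo $1/\eps$, the bands whose numbers have that residue earn at most $\eps\,\opt$ in total. Discard their customers. Number the maximal runs of remaining bands $j=1,2,\dots$. Let $Z_j$ be the highest level $\zeta_u$ in run $j$, and let $c_j$ be the number of customers in earlier runs.

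Apply Lemma~\ref{lem:class} with $c=c_j$ to every nonempty class of run $j$, and let block $j$ be the union of the resulting families. It has a $K$-labeling with $K=O(L\eps^{-9})$. Its size $k_j$ is at most the number of customers in run $j$, so $k_1+\dots+k_{j-1}\le c_j$. The function $x\mapsto(x-c_j)^+$ is superadditive on $[0,\infty)$, so product $i$ has at most $(b_i-c_j)^+$ absences in block $j$. We thus obtain a block schedule.

The levels in run $j$ sum to at most $Z_j/\eps$. The total value of the labelings is therefore at least
\[
(1-21\eps)(1-\eps)\opt-\frac{54}{\eps^3}\sum_jc_jZ_j .
\]
Consecutive runs are separated by a discarded band. Hence a customer $t$ of run $j_0$ has $Z_j\le(1-\eps)^{L(j-j_0)}z_t$ for all $j>j_0$. Summing over $j$ and $t$ gives $\sum_jc_jZ_j\le2(1-\eps)^L\opt\le\eps^4\opt/54$, and the theorem follows.
\end{proof}

\subsection{Step 4: The Algorithm and Its Analysis}\label{sec:s4}

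We use one subroutine twice: first to assemble products into pieces, and then to assemble pieces into assortments.

\paragraph{The assignment problem.} There are $k$ \emph{bins}, each with a target $(x,y)\in\R_+^2$, and there are at most $K$ distinct targets. There is also a list of \emph{sources}, each with an explicit list of \emph{options}. An option is a multiset of $k$ vectors in $\R^2_+$, at most $K$ of which are distinct. A solution picks one option from each source and deals its vectors to the bins, one per bin. The solution is \emph{$\eps$-feasible} if, in each bin, the first coordinates sum to at most $(1+\eps)x$ and the second coordinates sum to at least $(1-\eps)y$. The next lemma is proved in Appendix~\ref{apx:assign}.

\begin{lemma}\label{lem:assign}
For fixed $K$ and $\eps$, there is a deterministic polynomial time algorithm that either returns an $\eps$-feasible solution or correctly reports that no $0$-feasible solution exists.
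\end{lemma}

\begin{lemma}\label{lem:block}
For fixed $K$ and $\eps$, given $c$ and $k$, one can compute in polynomial time a $(c,k)$-block whose revenue is at least $1-10\eps$ times the value of any $K$-labeling of any $(c,k)$-block.
\end{lemma}
\begin{proof}
\emph{Restricting the labels.} Consider a $K$-labeled $(c,k)$-block. For each group of pieces in a nest that share a label, reset $\hat V$ to their largest $V$ rounded up, and $\hat W$ to their smallest $W$ rounded down. All rounding is to powers of $1+\eps$, and zeros are kept. Each $\hat d$ grows by a factor of at most $1+\eps$, and each $\hat a$ shrinks by a factor of at most $(1+\eps)^2$. Next, for each group of customers that shared a label, reset $\hat D$ to their largest $1+\sum\hat d$ rounded up, and $\hat U$ to their smallest $\sum\hat a$ rounded down.

This gives a $K$-labeling that retains at least a $1-5\eps$ fraction of the value. Its nonzero entries are powers of $1+\eps$ whose exponents are polynomially bounded in the input size. There are only polynomially many multisets of $k$ such labels with at most $K$ distinct elements. We call them \emph{profiles}.

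\emph{Building pieces.} For each nest $m$ and each profile, apply Lemma~\ref{lem:assign} with the labels $(\hat V,\hat W)$ as targets and the products of $\Nc_m$ as sources. Product $i$ has one option for each integer $0\le j\le\min\{k,(b_i-c)^+\}$, consisting of $j$ zero vectors and $k-j$ copies of $(v_i,p_iv_i)$. A returned solution describes $k$ pieces that respect the limits on absences and satisfy
\[
d\le(1+\eps)\,\hat d,\qquad a\ge\frac{1-\eps}{1+\eps}\,\hat a .
\]
In that case, store these pieces, and record the multiset of pairs $(\hat d,\hat a)$ as an option of nest $m$.

\emph{Building assortments.} For each profile of customer labels $(\hat D,\hat U)$ with $\hat D\ge1$, apply Lemma~\ref{lem:assign} with the targets $(\hat D-1,\hat U)$ and the nests as sources. A returned solution deals the stored pieces to $k$ customers. The result is a $(c,k)$-block in which each assortment has $D\le(1+\eps)^2\hat D$ and $U\ge\frac{(1-\eps)^2}{1+\eps}\hat U$, and hence revenue at least $(1-5\eps)\hat U/\hat D$. We output the best block found.

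For the profiles of the rounded labeling above, the block itself provides a $0$-feasible solution in each nest. The corresponding options are therefore recorded, and the labeling provides a $0$-feasible solution in the second phase. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take $K$ from Theorem~\ref{thm:structure}. Form a directed graph on $\{0,\dots,T\}$, with an arc from $c$ to $c+k$ for each $1\le k\le T-c$. The length of this arc is the revenue of the $(c,k)$-block given by Lemma~\ref{lem:block}. The graph is acyclic, so we can compute a longest path from $0$. Its blocks form a block schedule, which is feasible. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:block}, its revenue is at least $(1-10\eps)(1-23\eps)\opt\ge(1-33\eps)\opt$.
\end{proof}

\section{\APV{} under Ranking-Based Models}\label{sec:rank}

Here each customer draws a ranking of $\Nc\cup\{0\}$ from a given distribution and picks her highest-ranked available option. Let $\pi_1<\dots<\pi_k$ be the distinct positive prices, let $\pi_0=0$, and let $E_j=\{i:p_i\ge\pi_j\}$. As in \citet{berbeglia}, define
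\[
\omega=\sum_{j=1}^k\frac{\pi_j-\pi_{j-1}}{\pi_j}\le\min\{k,\ 1+\ln(\pi_k/\pi_1)\}.
\]

\begin{theorem}\label{thm:rank}
For some $j\in[k]$, the nested schedule $(A_t\cup E_j)_{t\in[T]}$ earns at least $\opt/\omega$.
\end{theorem}
\begin{proof}
Let $u_j(A)$ be the probability that a customer offered $A\cup E_j$ buys from $E_j$. For a fixed ranking, this happens exactly when the best product of $E_j$ beats option $0$ and $A$ contains no product ranked above it. The indicator of this event is either zero or a product of terms $\ind(i\notin A)$. By the closure properties in the proof of Lemma~\ref{lem:super}, $u_j$ is nonincreasing and supermodular.

A customer who buys from $E_j$ when offered $S$ still does so when offered $S\cup E_j$. Hence $R\le\sum_j(\pi_j-\pi_{j-1})u_j$. Also, $\pi_ju_j(A)\le R(A\cup E_j)$. Lemma~\ref{lem:uncross} now gives
\[
\opt\le\sum_{j=1}^k(\pi_j-\pi_{j-1})\sum_tu_j(A_t)\le\omega\cdot\max_j\sum_tR(A_t\cup E_j).\qedhere
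\]
\end{proof}

This guarantee is essentially best possible. For every $\eps>0$, the unconstrained problem is already NP-hard to approximate within a factor $n^{1-\eps}$ or $\log^{1-\eps}(\pi_k/\pi_1)$ \citep{aouad}. The next result shows that visibility constraints create hardness of their own. Like the reductions of \citet{aouad} and \citet{covering}, it starts from the independent set problem.

\begin{theorem}\label{thm:nobox}
For every $\eps>0$, \APV{} is NP-hard to approximate within a factor $T^{1-\eps}$, even on ranking-based instances in which $f(A)=\max_jR(A\cup E_j)$ for every $A$.
\end{theorem}
\begin{proof}
Take a graph on $[T]$, with $T\ge3$ and no isolated vertices. Vertex $j$ becomes a product with price $T^{2j}$ and requirement $0$. Each edge becomes a product with price $0$ and requirement $T-1$. With probability $T^{-2j}$, a customer ranks first the edges incident to $j$, then the vertices $1,\dots,j$ in this order, and then option $0$. With the remaining probability, she buys nothing. Only the cheapest offered vertex is ever sold, and edges never help, so $f$ has the stated form.

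Say that an assortment \emph{selects} $j$ if $j$ is its cheapest vertex and it contains no edge incident to $j$. An assortment that selects a vertex earns between $1$ and $1+2/T^2$. Any other assortment earns at most $2/T^2$. Each edge may be absent only once, so the vertices selected in a feasible schedule are distinct and pairwise nonadjacent. Conversely, every independent set is selected by some feasible schedule. Thus \APV{} is the maximum independent set problem up to an additive error below $1$. The latter is NP-hard to approximate within $T^{1-\eps}$ for every $\eps>0$ \citep{zuckerman}.
\end{proof}

\section{Concluding Remarks}

Three questions remain open.

\emph{Faster algorithms under Nested Logit.} The degree of the polynomial in Theorem~\ref{thm:ptas} grows very quickly with $1/\eps$. It would be useful to find a scheme whose degree does not depend on $\eps$, and to determine the worst-case loss of nested schedules.

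\emph{Deeper trees.} Lemma~\ref{lem:exchange} relies on the revenue being a ratio of two sums over the nests. We do not know whether the multi-level Nested Logit model admits a PTAS.

\emph{Nonnegative prices.} When only nonnegative prices are allowed, the models with supermodular expanded revenue strictly include the Markov chain models. Describing this larger class may uncover further choice models under which \APV{} can be solved exactly.

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{apx:hard}

In \texttt{3-PARTITION}, we are given integers $s_1,\dots,s_{3T}\in(B/4,B/2)$ with sum $TB$, and must decide whether they can be split into $T$ groups of sum $B$. This problem is strongly NP-hard \citep{garey}.

\paragraph{Instance construction.} There are $T$ customers, and $\gamma_1=\gamma_2=1/2$. The first nest has a single product, with weight $1$, price $5$ and requirement $T$. The second nest has a product with weight $2$, price $0$ and requirement $T$. For each $i\in[3T]$, it also has an \emph{item} with weight $2s_i/B$, price $1$ and requirement $1$.

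\paragraph{Analysis.} Consider an assortment $S$ in a feasible schedule. Let $\sigma$ be the sum of $s_i$ over its items, and let $u=\sqrt{2+2\sigma/B}$. Then
\[
R(S)=\frac{5+u-2/u}{2+u}=\frac32-\frac{(u-2)^2}{2u(u+2)} .
\]
If $\sigma=B$, then $R(S)=3/2$. Otherwise $|u^2-4|\ge2/B$. Since $u+2\le4\sqrt T$, we then have
\[
\frac32-R(S)=\frac{(u^2-4)^2}{2u(u+2)^3}\ge\frac1{128B^2T^2}.
\]
A YES-instance therefore has $\opt=3T/2$. Conversely, suppose that all assortments of a feasible schedule have $\sigma=B$. Each item appears at least once and $\sum_is_i=TB$, so each item appears exactly once, and we obtain a partition. Hence a NO-instance has $\opt\le3T/2-1/(128B^2T^2)$. As $B$ may be assumed polynomial in $T$, the relative gap is inverse polynomial. This proves both statements. \qed

\section{Proof of Lemma~\ref{lem:assign}}\label{apx:assign}

Let $N$ be the number of sources, let $\eta=\eps/10$, and let $\theta=\eta/(2(1/\eta+1)^2)$. Note that $1/\eta$ is an even integer.

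\paragraph{Normalization.} A vector $(u,w)$ may enter a bin with target $(x,y)$ only if $u\le x$. There it is treated as $(u/x,\min\{1,w/y\})\in[0,1]^2$, where a coordinate with a zero denominator is set to $0$. We also allow the second coordinate of any dealt vector to be replaced by $0$. With this freedom, a $0$-feasible solution can be arranged so that, in each bin, the first coordinates sum to at most $1$ and, if $y>0$, the second coordinates sum to a number in $[1,2]$.

\paragraph{Rounding.} The \emph{size} of a normalized vector is its larger coordinate. Vectors of size at most $\eta/N$ are rounded to zero, which changes each coordinate of a bin's total by at most $\eta$. Any other vector has size in $(2^{-j-1},2^{-j}]$ for some $j\ge0$, and we round its coordinates down to multiples of $\eta2^{-j}$. Its rounded size is at least $2^{-j-1}$, so each coordinate changes by at most $2\eta$ times the rounded size.

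The \emph{kind} of such a vector consists of $j$ and its rounded value, and the vectors rounded to zero form one more kind. A nonzero kind is \emph{large} if $2^{-j}>\theta$, and all other kinds are \emph{small}. There are constantly many large kinds. The rounded sizes of the small kinds, each counted once, sum to at most $2\theta(1/\eta+1)^2=\eta$.

In the $0$-feasible solution above, the sizes in a bin sum to at most $3$. Each bin thus holds at most $6/\theta$ large vectors. Its rounded total $(u,w)$ satisfies
\begin{equation}\label{eq:accept}
u\le1,\qquad\text{and}\qquad 1-7\eta\le w\le2\ \text{ if }y>0 .
\end{equation}
The \emph{pattern} of a bin consists of its target and the multiset of its large kinds. There are constantly many patterns with at most $6/\theta$ large vectors.

\paragraph{Dynamic program.} Enumerate the number $k_\tau$ of bins of each pattern $\tau$, consistently with the given targets, and process the sources one at a time. A transition picks an option of the source. It then decides how many copies of each distinct vector go to each pattern, with or without the second coordinate, so that pattern $\tau$ receives exactly $k_\tau$ vectors. There are polynomially many transitions.

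The state records, for each pattern, the number of vectors of each large kind received so far and the rounded total of all vectors received so far. All rounded coordinates are multiples of a common number that is at least $\eta^2/N$, so there are polynomially many states. We accept a final state if, for every $\tau$ with $k_\tau>0$, the counts of large kinds are $k_\tau$ times those of $\tau$, and the rounded total divided by $k_\tau$ satisfies \eqref{eq:accept}. If a $0$-feasible solution exists, some state is accepted.

\paragraph{Dealing the vectors.} Take the choices that lead to an accepted state, and fix a pattern $\tau$ with $k_\tau>0$. Form a bipartite multigraph between sources and kinds, with one edge for each vector sent to $\tau$. Every source has degree $k_\tau$. Split each kind into vertices of degree $k_\tau$ and at most one vertex of smaller degree. By K\H{o}nig's theorem, a bipartite multigraph of maximum degree $k_\tau$ has a proper edge coloring with $k_\tau$ colors, and one can be found in polynomial time. Give each color class to one bin.

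Each bin receives exactly one vector from each source. For each kind, it receives the average number of vectors of that kind, rounded up or down. For large kinds this average is an integer. The rounded total of a bin is therefore within $\eta$ of the average in each coordinate.

By \eqref{eq:accept}, the second coordinate is at least $1-8\eta$ when $y>0$, and undoing the rounding, zeroing and truncation can only increase it. The rounded first coordinate is at most $1+\eta$, and the rounded sizes in the bin sum to at most $3+2\eta\le4$. Before rounding, the first coordinate is thus at most $1+\eta+8\eta+\eta=1+\eps$. The solution is $\eps$-feasible. \qed

\end{document}
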